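\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\qf}[1]{\langle#1\rangle}
\newcommand{\card}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

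\title{Witt invariants, Coxeter groups and triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Witt invariants of the Weyl group of type $D_4$ form a free module, with a basis permuted by triality. We determine all finite Coxeter groups and all fields of characteristic not $2$ for which the module of Witt invariants is free. These include all Weyl groups over all such fields. The basis is indexed by the classes of involutions and describes the invariants with values in any homotopy module. In characteristic $2$ we determine the Witt invariants of every finite group.
\end{abstract}
\maketitle

\section{Introduction}

The trace form attaches to every \'etale algebra over a field $F$ an element of the Witt ring $W(F)$. More generally, let $G$ be a finite group and $k$ a field, for the moment of characteristic not $2$. The natural maps $H^1(F,G)\to W(F)$, where $F$ runs over the extensions of $k$, form a $W(k)$-module $\Inv_k(G,W)$. Serre showed that it is free if $G$ is a symmetric group \cite[Theorem 29.2]{GMS}. He reached the same conclusion for the Weyl group $W(D_4)$, and this is the final theorem of the paper of Knus and Tignol on triality \cite[Theorem 8.5]{KT}. The basis found there has seven elements, of which four are fixed by triality and three are permuted. Triality acts in the same way on the seven conjugacy classes of involutions of $W(D_4)$, the identity included.

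In this paper we find the exact range of validity of this theorem among finite Coxeter groups. Let $G$ be such a group, let $r$ be the largest power of $2$ dividing an entry of its Coxeter matrix, and let $\zeta_r$ be a primitive $r$-th root of unity. We prove that \emph{$\Inv_k(G,W)$ is free if and only if}
\begin{equation}\label{eq:star}
\zeta_r+\zeta_r^{-1}\in k.
\end{equation}
The condition is empty unless $G$ has a factor $I_2(m)$ with $8\mid m$; in particular it is empty for Weyl groups. When it holds there is a basis $(e_\sigma)$ indexed by the classes $\sigma$ of involutions. The same basis describes the invariants with values in any homotopy module $M_*$:
\[
\Inv_k(G,M_n)=M_n(k)\oplus\bigoplus_{\sigma\neq\{1\}}e_\sigma\cdot{}_hM_{n-d(\sigma)}(k).
\]
Here $d(\sigma)$ is the multiplicity of the eigenvalue $-1$, and ${}_hM$ is the part of $M$ killed by the hyperbolic plane. For Weyl groups we also show that every Witt invariant is a $W(k)$-linear combination of trace forms of \'etale algebras.

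Freeness was known for type $E_6$ as well, by Bayer-Fluckiger and Serre \cite{BFS}. The closest general result is due to Blanks \cite{Blanks}. Assuming that $\chr k$ does not divide $\card G$, she gives generators of $\Inv_k(G,W)$ for Weyl groups, and shows that trace forms and their exterior powers generate it as an algebra in the classical types and in type $G_2$. The mod $2$ cohomological invariants were computed by Ducoat \cite{Ducoat} for the classical types and by Hirsch \cite{Hirsch} and Serre \cite{Serre18} for all Weyl groups. The indexing by involutions, and the coefficients that we use to obtain it, come from \cite{Serre18}. The splitting principle, also due to Serre, was proved by Gille and Hirsch \cite{GH} in characteristic prime to $\card G$. They point out that invariants in Milnor--Witt $K$-theory seem to be unknown even for symmetric groups; the formula above determines them.

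Section~\ref{sec:inv} collects general facts on invariants. In Section~\ref{sec:split} we prove the splitting principle in all characteristics, using for Weyl groups a torus in place of the reflection representation. Section~\ref{sec:coeff} shows that an invariant is determined by one coefficient for each class of involutions, and Section~\ref{sec:trace} constructs enough invariants. The basis is obtained in Section~\ref{sec:main} (Theorem~\ref{thm:main}). In Section~\ref{sec:dihedral} we prove that \eqref{eq:star} is necessary (Theorem~\ref{thm:necessary}); we do not compute the module when it fails. Section~\ref{sec:char2} treats characteristic $2$, for arbitrary finite groups, and answers along the way a question of Totaro \cite{Totaro}. In the last section we return to $D_4$ and sharpen the theorem of \cite{KT} on algebras fixed by triality.

\section{Invariants and homotopy modules}\label{sec:inv}

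In this section and the next, $k$ is an arbitrary field. The letter $F$ always denotes an extension of $k$. For a finite group $G$ and a functor $M$ from such fields to abelian groups, $\Inv_k(G,M)$ is the group of natural maps $H^1(F,G)\to M(F)$. An invariant is \emph{normalized} if it is zero on trivial torsors. It \emph{vanishes on} a subgroup if its restriction to that subgroup is zero.

\subsection{Homotopy modules}
The Milnor--Witt ring $\KMW_*(F)$ is generated by symbols $[x]$ of degree $1$, for $x\in F^\times$, and an element $\eta$ of degree $-1$, see \cite[Chapter 3]{Morel12}. Its part of degree $0$ is the Grothendieck--Witt ring, with $\qf x=1+\eta[x]$. The element $h=\qf{1,-1}$ is central, and
\[
[1]=0,\quad [xy]=[x]+\qf x[y],\quad [x^2]=h[x],\quad [x][y]=(1-h)[y][x].
\]
Let $I(F)\subset W(F)$ be the fundamental ideal, and put $I^n=W$ for $n\le0$. If $\chr F\ne2$ there are isomorphisms
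\begin{equation}\label{eq:morel}
\KMW_n(F)/h\,\KMW_n(F)\simeq I^n(F)
\end{equation}
under which $[x]$ becomes $\qf x-1$ and $\eta$ becomes the inclusion \cite{Morel04,GSZ}. Accordingly we write $[x]=\qf x-1$ in the Witt ring.

We let $M_*$ be a homotopy module over a perfect subfield of $k$, or equivalently a Milnor--Witt cycle module \cite{Feld}. It extends by direct limits to a contravariant functor on smooth schemes over the fields $F$ and on their localizations, and $M_*(F)$ is a graded $\KMW_*(F)$-module. Examples are $\KMW_*$, $I^*$, the Witt ring placed in every degree, and Rost's cycle modules, such as $I^*/I^{*+1}$. We use only the following standard properties, see \cite[Chapters 2--5]{Morel12} and \cite{Feld}.
\begin{enumerate}
\item[(M1)] For $X$ smooth and irreducible over $F$, the group $M_n(X)$ consists of the elements of $M_n(F(X))$ which are \emph{unramified} at all points $x$ of codimension $1$, i.e., killed by the residue maps $\partial_x\colon M_n(F(X))\to M_{n-1}(F(x))$. Moreover $M_n(X\times\Aff^1)=M_n(X)$ and $M_n(\mathbb G_{m,F})=M_n(F)\oplus[t]M_{n-1}(F)$.
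\item[(M2)] If $\partial_x$ is defined by the uniformizer $\pi$ and $\mu$ is unramified at $x$, then $\partial_x([\pi]\mu)$ is the value of $\mu$ at $x$. Residues commute with extensions of valued fields in which $\pi$ remains a uniformizer.
\item[(M3)] If $\mu\in M_n(F)$ vanishes over a finite separable extension $L$, then $\mu$ is killed by the Scharlau transfer $s_*\qf1$, for every nonzero linear form $s\colon L\to F$.
\end{enumerate}
The last property is a consequence of the projection formula. By (M1), the map $M_n(F)\to M_n(F(X))$ is injective if $X$ has an $F$-point.

\subsection{Basic properties of invariants}
Let $a\in\Inv_k(G,M_n)$. The first lemma is a form of Rost's specialization theorem \cite[Theorem 11.1]{GMS}; the proof follows the method of \cite{BM}.

\begin{lem}\label{lem:special}
Let $T$ be a $G$-torsor over a smooth irreducible $F$-variety $X$. Then $a(T_{F(X)})$ lies in $M_n(X)$, and its value at any point $x$ is $a(T_x)$.
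\end{lem}

\begin{proof}
Let $V$ be a faithful $k$-representation of $G$, let $K=k(V)^G$, and let $\alpha\in M_n(K)$ be the value of $a$ on $k(V)/K$. Consider the vector bundle $V_T=(T\times V)/G$ over $X$ and the generic point $\xi$ of its fiber at $x$. The morphism $V_T\to V/G$ maps $\xi$ to the generic point. Hence the local ring at $\xi$ contains $K$, and over this ring $T$ comes from $k(V)/K$. It follows that the image of $a(T_{F(X)})$ in $M_n(F(V_T))$ is that of $\alpha$. It is therefore defined at $\xi$, with value $a(T_x)_{F(\xi)}$. The extension $F(\xi)/F(x)$ is purely transcendental. Taking $x$ of codimension $1$ we get the first claim from (M2), and taking $x$ arbitrary we get the second.
\end{proof}

\begin{lem}\label{lem:Y}
Let $G$ act faithfully, with a fixed $k$-point, on a smooth geometrically irreducible affine $k$-variety $Y$. Let $X=Y/G$ and let $\alpha$ be the value of $a$ on $k(Y)/k(X)$.\\
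1) If $\alpha=0$, then $a=0$.\\
2) Assume that $X$ is smooth, and let $Z$ be a prime divisor of $Y$. If the inertia group of $Z$ is trivial, or if $a$ vanishes on its decomposition group, then $\alpha$ is unramified at the image of $Z$.\\
3) If $X$ is an affine space, every $Z$ is as in 2), and $a$ is normalized, then $a=0$.
\end{lem}

\begin{proof}
1) For a torsor $T$ over $F$, the twist $Y_T$ dominates $X$, and $T$ comes from $k(Y)/k(X)$ over $F(Y_T)$. Thus $a(T)$ vanishes over $F(Y_T)$. As $Y_T$ has an $F$-point, $a(T)=0$.

2) In the first case $Y\to X$ is a torsor near the generic point of the image of $Z$, and Lemma~\ref{lem:special} applies. In the second, $\alpha$ vanishes over the decomposition field. This field has the same value group and residue field as $k(X)$, so (M2) applies.

3) By 2) and (M1), $\alpha\in M_n(k)$. It vanishes over $k(Y)$, hence it is zero.
\end{proof}

\begin{lem}\label{lem:transfer}
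If $a$ vanishes on subgroups $H_i$ whose indices have greatest common divisor $1$, then $a=0$.
\end{lem}

\begin{proof}
Let $T$ be a torsor over $F$. The element $\mu=a(T)$ vanishes over the residue fields $L$ of the finite \'etale schemes $T/H_i$, and the degrees of these fields have greatest common divisor $1$. Since $h\cdot s_*\qf1=[L:F]h$, property (M3) gives $h\mu=0$. One of the fields has odd degree $2j+1$, and for it Scharlau's linear form satisfies $s_*\qf1=1+jh$, see \cite[\S20]{EKM}. Hence $\mu=0$.
\end{proof}

\begin{lem}\label{lem:sylow}
A normalized invariant $a$ is zero in each of the following cases:\\
1) $G$ is a $p$-group and $\chr k=p$;\\
2) $G$ is cyclic of order $N$, a power of an odd prime $\ell\neq\chr k$, and $a$ becomes zero over the base field $k'=k(\mu_N)$.
\end{lem}

\begin{proof}
1) Any two $G$-torsors over $F$ are the fibers at $0$ and $1$ of a torsor over $\Aff^1_F$. This follows by induction from the case of the quotient by a central subgroup $\Z/p$, because $H^2(\Aff^1_F,\Z/p)=0$ and $H^1(\Aff^1_F,\Z/p)\to H^1(F,\Z/p)^2$ is onto. Now apply Lemma~\ref{lem:special} and (M1).

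2) We use generic cyclic extensions, compare \cite{Saltman}. Let $\Delta=\Gal(k'/k)\subset(\Z/N)^\times$. Its Sylow $\ell$-subgroup is generated by some $1+\ell^j$ with $\ell^j\mid N$, and both the fixed points and the norms of this subgroup in $\mu_N$ form the group $\mu_{\ell^j}$. So the finite $\Delta$-module $\mu_N$ is cohomologically trivial, and the kernel of a surjection $\Z[\Delta]\to\mu_N$ is projective \cite[Chapter IX]{CL}. Dually we get an exact sequence $1\to G\to R\to S\to1$, where $R=R_{k'/k}\Gm$ and $S$ is a direct factor of a power $R^\nu$. Since $H^1(F,R)=1$, the pull-back of $R\to S$ to $R^\nu$ has every $G$-torsor among its fibers.

Let $\alpha\in M_n(R^\nu)$ be the value of $a$ on this torsor. The torus $R^\nu$ is open in the affine space $X=R_{k'/k}\Aff^\nu$, and each boundary divisor splits completely in $k'(X)$. As $\alpha$ vanishes over $k'(X)$, it is unramified on $X$, hence constant. By Lemma~\ref{lem:special}, $a$ is constant, hence zero.
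\end{proof}

\section{Cubes and the splitting principle}\label{sec:split}

From now until Section~\ref{sec:char2}, $G$ is a finite Coxeter group, acting on a Euclidean space $E$. We recall some facts from \cite[\S\S1--2]{Serre20}. An \emph{involution} is an element $g$ with $g^2=1$. Its \emph{degree} $d(g)$ is the dimension of its $(-1)$-eigenspace $E_g^-$. We write $\Sigma$ for the set of conjugacy classes of involutions. A \emph{base} is a set $B$ of pairwise commuting reflections. It generates a \emph{cube} $C_B\simeq(\Z/2)^B$, and the product $g_B$ of its elements has degree $\card B$. Every involution is of the form $g_B$.

The pointwise stabilizer of a subspace is a \emph{parabolic} subgroup. It is generated by reflections, and its Coxeter matrix is a submatrix of that of $G$, so it inherits \eqref{eq:star}. The centralizer of a reflection $s$ is $\qf s\times G_s$, where $G_s$ is the pointwise stabilizer of $E_s^-$.

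We shall need a plane model of the dihedral group $I_2(m)$ of order $2m$. Suppose that $m\ge3$ is prime to $\chr k$ and that $\zeta_m+\zeta_m^{-1}\in k$. Then $I_2(m)$ acts on the quadratic \'etale algebra
\begin{equation}\label{eq:plane}
V_m=k[\theta]/\bigl(\theta^2-(\zeta_m+\zeta_m^{-1})\theta+1\bigr)
\end{equation}
through multiplication by $\theta$ and conjugation. In the natural coordinates $u,v$ over a separable closure, these maps are $(u,v)\mapsto(\zeta_mu,\zeta_m^{-1}v)$ and $(u,v)\mapsto(v,u)$. The ring of invariants is the polynomial ring $k[uv,\,u^m+v^m]$.

\begin{thm}\label{thm:split}
Assume that $\chr k=2$ or that \eqref{eq:star} holds. If $a\in\Inv_k(G,M_n)$ vanishes on all cubes, then $a=0$.
\end{thm}

\begin{proof}
If the assertion holds for $G_1$ and $G_2$ over all extensions of $k$, it holds for $G_1\times G_2$. Indeed, first fix a torsor $T_2$ under a cube of $G_2$ and apply it to $T_1\mapsto a(T_1,T_2)$; then fix an arbitrary $T_1$ and apply it to $T_2\mapsto a(T_1,T_2)$. So we may assume that $G$ is irreducible, of rank at least $2$.

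For Weyl groups we use induction on $\card G$. Let $P$ be the weight lattice and let $Y$ be the torus $\Spec k[P]$. In every characteristic $Y/G$ is an affine space \cite[VI, \S3.4, Th\'eor\`eme 1]{Bourbaki}. The fixed loci of an element of $G$ in $Y$ and in $E$ have the same dimension. Hence every nontrivial element in the inertia group of a prime divisor is a reflection. A product of two reflections is never a reflection, so a nontrivial inertia group has the form $\{1,s\}$. The decomposition group normalizes it, and thus lies in $\qf s\times G_s$. This is a Weyl group smaller than $G$, on which $a$ vanishes by induction. Lemma~\ref{lem:Y} gives $a=0$.

Let $G=I_2(m)$. If the plane $V_m$ is defined, we apply Lemma~\ref{lem:Y} to $Y=V_m$: the divisors with nontrivial inertia are the lines fixed by reflections, and their decomposition groups are cubes. In general it suffices, by Lemma~\ref{lem:transfer}, to show that $a$ vanishes on a Sylow $\ell$-subgroup for each prime $\ell$. For $\ell=\chr k$ this is Lemma~\ref{lem:sylow}, 1). Let $\ell\neq\chr k$. If $\ell=2$, the Sylow subgroup is a cube or $I_2(r)$, and in the latter case $V_r$ is defined by \eqref{eq:star}. If $\ell$ is odd, it is the rotation subgroup of a reflection subgroup $I_2(N)$. Over $k(\mu_N)$ the plane $V_N$ is defined, so Lemma~\ref{lem:sylow}, 2) applies.

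Finally, $H_3$ has reflection subgroups of types $A_1^3$, $A_2$, $I_2(5)$, with indices $15$, $20$, $12$, and $H_4$ has reflection subgroups of types $D_4$, $A_2^2$, $I_2(5)^2$, with indices $75$, $400$, $144$, see \cite{DPR}. We conclude by Lemma~\ref{lem:transfer}.
\end{proof}

\begin{cor}
If $\chr k=2$, then $\Inv_k(G,M_n)=M_n(k)$.
\end{cor}

\begin{proof}
A normalized invariant vanishes on cubes, by Lemma~\ref{lem:sylow}, 1).
\end{proof}

\section{Involutions and coefficients}\label{sec:coeff}

In Sections~\ref{sec:coeff}--\ref{sec:dihedral} we assume $\chr k\neq2$. A $C_B$-torsor over $F$ is then a family $x=(x_s)_{s\in B}$ of square classes. For $J\subset B$ put $[x]_J=\prod_{s\in J}[x_s]$. If $h\mu=0$, then $[x]_J\,\mu$ depends neither on the representatives $x_s$ nor on the order of the factors. For $M=W$ the following is \cite[Theorem 27.15]{GMS}.

\begin{prop}\label{prop:cube}
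Every $a\in\Inv_k(C_B,M_n)$ has a unique expression
\[
a(x)=\sum_{J\subset B}[x]_J\,c_J,
\]
with $c_\emptyset\in M_n(k)$ and $c_J\in{}_hM_{n-\card J}(k)$ for $J\ne\emptyset$.
\end{prop}

\begin{proof}
Let $\card B=1$. Lemma~\ref{lem:special}, applied to the torsor $t$ over $\Gm$, gives $a(x)=c_0+[x]c_1$ with unique $c_0$ and $c_1$. From $a(t^2)=a(1)$ we get $[t]hc_1=0$, that is, $hc_1=0$. In general we apply this to one variable, over any base field. By uniqueness $c_0$ and $c_1$ are invariants in the other variables, and we use induction.
\end{proof}

Let $a\in\Inv_k(G,M_n)$ and let $J\subset B$ be bases. Setting $x_s=1$ for $s\notin J$, we see that the coefficient $c_J$ of the restriction of $a$ to $C_B$ does not depend on $B$. We denote it by $c_J(a)$. It depends only on the conjugacy class of $J$. It need not be determined by $g_J$, but the following weaker statement is true.

\begin{prop}\label{prop:move}
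Assume \eqref{eq:star}, and suppose that $c_J(a)=0$ for all bases $J$ with $\card J<d$. Let $B$, $B'$ be bases with $d$ elements such that $g_B=g_{B'}$. If $c_B(a)=0$, then $c_{B'}(a)=0$.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d\le1$ being trivial. Passing to the pointwise stabilizer of the fixed space of $g_B$, we may assume that $\dim E=d$ and $g_B=-1$. Call a base \emph{full} if it has $d$ elements. Every base $J$ lies in a full one, obtained by decomposing $-g_J$.

For a reflection $s$, the restriction of $a$ to $\qf s\times G_s$ has the form $a_0+[x_s]a_1$, where $a_1$ is an invariant of $G_s$ with $c_J(a_1)=c_{J\cup\{s\}}(a)$. By the induction hypothesis for $a_1$, the coefficient of $a$ vanishes either for all full bases containing $s$ or for none. Call $s$ \emph{good} in the first case. The elements of $B$ are good. A reflection which is conjugate to a good one, or commutes with a good one, is good. We must show that all reflections are good.

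Join two simple reflections if their product has order $2$ or odd order; they then commute or are conjugate. By the classification of finite Coxeter groups, the pairs which are not joined are pairwise disjoint. So the resulting graph is connected, and we are done, unless $G=I_2(m)$ with $m\ge4$ even. If $m\equiv2\bmod4$, the commuting reflections $s$ and $-s$ represent the two classes of reflections, and we are done again.

Let $4\mid m$. The two classes of reflections of the Sylow subgroup $I_2(r)$ lie in distinct classes of $G$, so we may assume $m=r$. One of the two classes is good. We apply Lemma~\ref{lem:Y} to $Y=V_r$. For a suitable sign, the invariant
\[
w=(u^{r/2}\pm v^{r/2})^2
\]
vanishes exactly on the lines fixed by the reflections of the other class, and $k[Y]^G=k[uv,w]$. Since $a$ vanishes on the centralizers of good reflections, $\alpha$ is unramified on the open set $w\ne0$, which is $\Aff^1\times\Gm$. Thus $\alpha=\mu_0+[w]\mu_1$ with $\mu_0,\mu_1\in M_*(k)$.

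Let $t$ be a reflection of the other class. As $a$ vanishes on $\qf t$, the element $\alpha$ vanishes over $k(Y)^{\qf t}$. The line fixed by $t$ defines a valuation of this field, with uniformizer $w$ and with residue field rational over $k$. Taking the residue we get $\mu_1=0$, and then $\mu_0=0$. Hence $a=0$.
\end{proof}

We choose for each $\sigma\in\Sigma$ a base $B_\sigma$ whose product lies in $\sigma$, and put $c_\sigma=c_{B_\sigma}$.

\begin{cor}\label{cor:inj}
Assume \eqref{eq:star}. If $c_\sigma(a)=0$ whenever $d(\sigma)<d$, then $c_J(a)=0$ whenever $\card J<d$. If $c_\sigma(a)=0$ for all $\sigma$, then $a=0$.
\end{cor}

\begin{proof}
The first claim follows from Proposition~\ref{prop:move} by induction on $d$. The second follows from the first and Theorem~\ref{thm:split}.
\end{proof}

\section{Trace forms of resolvents}\label{sec:trace}

A finite $G$-set $\Omega$ associates to every $G$-torsor an \'etale algebra of dimension $\card\Omega$, a \emph{resolvent} in the terminology of \cite{KT}. Its trace form defines an invariant $t_\Omega\in\Inv_k(G,W)$. For a base $B$ and a virtual character $\chi$ of $G$, consider the integer
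\[
m_B(\chi)=2^{-\card B}\sum_{g\in C_B}\det(g)\chi(g).
\]
If $\chi_\Omega$ is the permutation character of $\Omega$, then
\begin{equation}\label{eq:top}
c_B(t_\Omega)\equiv m_B(\chi_\Omega)\mod[2]W(k).
\end{equation}
Indeed, $t_\Omega$ is the twist of the unit form on $k^\Omega$. Let $q_J$ be the restriction of this form to the subspace where the elements of $J$ act by $-1$ and the other elements of $B$ by $1$. On $C_B$ we have $t_\Omega(x)=\sum_Jq_J\prod_{s\in J}(1+[x_s])$, so $c_B(t_\Omega)=q_B$. The form $q_B$ has dimension $m_B(\chi_\Omega)$. It has an orthogonal basis of signed sums over $C_B$-orbits, on which its values are powers of $2$. This proves \eqref{eq:top}. Note that $[2]^2=0$, because $\qf{2,2}\simeq\qf{1,1}$.

For $\sigma\in\Sigma$, choose $g\in\sigma$, let $Z(g)$ be its centralizer, and let $\beta_\sigma$ be the character of the virtual representation
\[
\Ind_{Z(g)}^G\sum_i(-1)^i\Lambda^iE_g^-.
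\]
The alternating sum has character $z\mapsto\det(1-z\mid E_g^-)$. Hence, for every involution $z$,
\[
\beta_\sigma(z)=2^{d(\sigma)}\,\card{\{g'\in\sigma\mid E_{g'}^-\subset E_z^-\}}.
\]
For bases with $\card B\le d(\sigma)$ it follows that
\begin{equation}\label{eq:triang}
m_B(\beta_\sigma)=
\begin{cases}(-1)^{d(\sigma)}&\text{if $g_B\in\sigma$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:perm}
If $r\le4$, every virtual character of $G$ agrees on the involutions with a virtual permutation character.
\end{lem}

\begin{proof}
Let $\mathcal P\subset\mathcal R\subset\Z^\Sigma$ be the rings of restrictions of virtual permutation characters and of virtual characters. A function on $\Sigma$ is determined by the numbers $m_{B_\sigma}$, by induction on the degree. So \eqref{eq:triang} shows that the $\beta_\sigma$ span $\mathcal R$.

If $G$ is a Weyl group, $Z(g)$ preserves a lattice $L$ of $E^-_g$. The sum $\sum(-1)^i\Lambda^iE_g^-$ is the alternating sum of the homology groups of the compact torus $E_g^-/L$. This torus has an equivariant triangulation \cite{Illman}, and after a barycentric subdivision the chain groups are permutation modules. Hence $\beta_\sigma\in\mathcal P$, and $\mathcal P=\mathcal R$.

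In general we use standard arguments on Burnside rings, compare \cite{Dress}. Since $r\le4$, the group $G$ contains a Weyl group $G'$ of odd index: take $A_1^3$ in $H_3$, $D_4$ in $H_4$, and a Sylow $2$-subgroup in $I_2(m)$. The function $\pi=\chi_{G/G'}$ has odd values on $\Sigma$, and $\pi\mathcal R\subset\mathcal P$ because $\pi\chi=\Ind_{G'}^G\Res\chi$. From $\prod_\sigma(\pi-\pi(\sigma))=0$ we see that $\pi\mathcal P$ contains an odd integer. This integer kills $\mathcal R/\mathcal P$.

Now let $\ell$ be an odd prime and let $g$, $g'$ be nonconjugate involutions, with $g'\neq1$. Let $H$ be generated by $g$ and a Sylow $\ell$-subgroup of $Z(g)$. Then $\chi_{G/H}(g)=(Z(g):H)$ is prime to $\ell$, whereas $\chi_{G/H}(g')=0$. So the ring $\mathcal P$ separates the points of $\Sigma$ modulo $\ell$, and maps onto $\mathbb F_\ell^\Sigma$. It follows that $\Z^\Sigma/\mathcal P$ is a finite $2$-group. Hence $\mathcal P=\mathcal R$.
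\end{proof}

\begin{prop}\label{prop:exist}
Assume \eqref{eq:star}. For each $\sigma\in\Sigma$ there is an invariant $b_\sigma\in\Inv_k(G,W)$ with the following property. Modulo $[2]W(k)$, the coefficient $c_B(b_\sigma)$ is a unit if $g_B\in\sigma$, and is zero for all other bases with $\card B\le d(\sigma)$. If $r\le4$, one can take for $b_\sigma$ an integral combination of the $t_\Omega$.
\end{prop}

\begin{proof}
For $r\le4$, apply Lemma~\ref{lem:perm} to $\beta_\sigma$ and use \eqref{eq:top} and \eqref{eq:triang}. For a product of two groups, the products $b_{\sigma_1}b_{\sigma_2}$ have the required property.

There remains the case $G=I_2(m)$ with $8\mid m$. Here $\Sigma$ consists of $\{1\}$, $\{-1\}$ and two classes of reflections $\sigma_1$, $\sigma_2$. Let $\delta_i\colon G\to\{\pm1\}$ be the character equal to $-1$ on $\sigma_i$ and to $1$ on the other reflections. It associates to a torsor $T$ a square class $\delta_i(T)$. We put $b_{\{1\}}=1$ and $b_{\sigma_i}(T)=[\delta_i(T)]$.

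The group $G$ acts on $V_r$ through its quotient $I_2(r)$ and preserves the norm form $q$. Let $q_T$ be the twisted form. For $s\in\sigma_i$ the reflections $s$ and $-s$ are conjugate, so $q\simeq\qf{\lambda_i,\lambda_i}$ in an eigenbasis of $s$, with $\lambda_i\in k^\times$ independent of $s$. Put
\[
b_{\{-1\}}(T)=\qf{\lambda_1}[\delta_1(T)]+\qf{\lambda_2}[\delta_2(T)]+q-q_T.
\]
On the cube generated by $s$ and $-s$ this is $\qf{\lambda_i}([xy]-[x]-[y])=\qf{\lambda_i}[x][y]$.
\end{proof}

\section{Witt invariants of Coxeter groups}\label{sec:main}

\begin{thm}\label{thm:main}
Let $G$ be a finite Coxeter group and $k$ a field of characteristic not $2$ satisfying \eqref{eq:star}.\\
1) For each $\sigma\in\Sigma$ there is a unique $e_\sigma\in\Inv_k(G,W)$ such that $c_\sigma(e_\sigma)=1$ and $c_\tau(e_\sigma)=0$ for $\tau\neq\sigma$. It takes its values in $I^{d(\sigma)}$. For every extension $F/k$, the $e_\sigma$ form a basis of the $W(F)$-module $\Inv_F(G,W)$.\\
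2) For every homotopy module $M_*$, each $a\in\Inv_k(G,M_n)$ has a unique expression
\[
a=\mu+\sum_{\sigma\ne\{1\}}e_\sigma\,\mu_\sigma,\qquad\mu\in M_n(k),\quad\mu_\sigma\in{}_hM_{n-d(\sigma)}(k),
\]
and every such expression is an invariant.\\
3) If $r\le4$, in particular if $G$ is a Weyl group, the trace forms $t_\Omega$ span $\Inv_k(G,W)$ over $W(k)$.
\end{thm}

\begin{proof}
The $W(k)$-linear map $(c_\tau)\colon\Inv_k(G,W)\to W(k)^\Sigma$ is injective by Corollary~\ref{cor:inj}. Order $\Sigma$ by degree. Modulo the nilpotent ideal $[2]W(k)$, the matrix $\bigl(c_\tau(b_\sigma)\bigr)$ is triangular with units on the diagonal, so it is invertible. Hence the map is bijective and the $b_\sigma$ form a basis. This gives the basis $(e_\sigma)$ and proves 3). The same argument applies over $F$, and the coefficients commute with extension of the base field.

Let $d=d(\sigma)$. By Corollary~\ref{cor:inj}, the restriction of $e_\sigma$ to any cube has values in $I^d$. If $e_\sigma$ has values in $I^j$ with $j<d$, its image in $\Inv_k(G,I^j/I^{j+1})$ thus vanishes on all cubes, and is zero by Theorem~\ref{thm:split}. By induction $e_\sigma$ has values in $I^d$, which completes the proof of 1).

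By \eqref{eq:morel}, the product $e_\sigma\mu_\sigma$ is therefore defined when $h\mu_\sigma=0$. Its coefficient at a base $J$ is zero if $\card J<d$, and is $\eta^{\card J-d}c_J(e_\sigma)\mu_\sigma$ otherwise. So $c_\tau(e_\sigma\mu_\sigma)$ equals $\mu_\sigma$ for $\tau=\sigma$ and vanishes for $\tau\neq\sigma$. This gives the uniqueness in 2). For the existence, take $\mu=c_\emptyset(a)$ and $\mu_\sigma=c_\sigma(a)$, and apply Corollary~\ref{cor:inj} to the difference.
\end{proof}

\begin{example}
By the tables of \cite[2.7]{Serre20}, the ranks for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, $H_3$, $H_4$ are $4$, $8$, $5$, $10$, $10$, $4$, $5$. For the symmetric group we get
\[
\Inv_k(\Sym_N,\KMW_n)\simeq\KMW_n(k)\oplus\bigoplus_{1\le d\le N/2}{}_h\KMW_{n-d}(k).
\]
For a Weyl group and $M_*=H^*(\,\cdot\,,\Z/2)$, part 2) gives back \cite[Theorem A]{Serre18}.
\end{example}

Following \cite{Serre20}, we say that $G$ is of \emph{odd type} if the entries of its Coxeter matrix are odd or equal to $2$. This covers the types $A$, $D$, $E$ and $H$.

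\begin{cor}\label{cor:odd}
Let $G$ be of odd type.\\
1) The $e_\sigma$ do not depend on the choice of the $B_\sigma$, and on any cube $C_B$
\[
e_\sigma(x)=\sum_{J\subset B,\ g_J\in\sigma}[x]_J.
\]
2) An automorphism $\gamma$ of $G$ preserving the set of reflections satisfies $\gamma^*e_\sigma=e_{\gamma^{-1}(\sigma)}$.\\
3) Let $N_{\sigma\tau}^\upsilon$ be the number of pairs $(J,K)$ with $J\cup K=B_\upsilon$, $g_J\in\sigma$ and $g_K\in\tau$. Then
\[
e_\sigma e_\tau=\sum_{\upsilon\in\Sigma}(-2)^{d(\sigma)+d(\tau)-d(\upsilon)}N_{\sigma\tau}^\upsilon\,e_\upsilon.
\]
\end{cor}

\begin{proof}
Two bases $B$, $B'$ with the same product are conjugate (compare \cite[\S4]{Serre20}). Indeed, we may assume that the product is $-1$, so that both bases meet every irreducible factor. In such a factor all reflections are conjugate. We may thus assume that $B$ and $B'$ share a reflection $s$, and conclude by induction in $G_s$. Hence $c_J=c_\sigma$ whenever $g_J\in\sigma$, which proves 1) and 2). For 3), compute $c_\upsilon(e_\sigma e_\tau)$ from 1) and the relation $[x]^2=-2[x]$ in the Witt ring.
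\end{proof}

\section{Dihedral groups}\label{sec:dihedral}

In this section we assume that \eqref{eq:star} fails, so that $r\ge8$. Let $D=I_2(r)$, let $z$ be its central element of order $2$, and let $s$ be a reflection. The elements of the base $B=\{s,sz\}$ are interchanged by conjugation by an element of $D$. Define a linear form
\[
\phi\colon\Inv_k(D,W)\to W(k),\qquad\phi(a)=c_B(a)-c_{\{s\}}(a).
\]

\begin{prop}\label{prop:even}
The image of $\phi$ lies in $I(k)$.
\end{prop}

\begin{proof}
Suppose that $\phi(a)$ has odd dimension. Let $\delta$ be a character of $D$ with $\delta(s)=-1$. The form $\phi$ kills the invariants $1$ and $T\mapsto[\delta(T)]$. Subtracting multiples of these, we may assume that $a$ restricts to $\phi(a)[x][y]$ on $C_B$. Over an algebraic closure $\bar k$ this restriction is $[x][y]$.

Let $V$ be a $k$-representation of $D$ with a stable open set $U$ on which $D$ acts freely and whose complement has codimension at least $3$. Let $X=U/D$, and let $q$ be a form over $k(X)$ representing the value of $a$ on $k(U)/k(X)$. By Lemma~\ref{lem:special}, $q$ has a unimodular lattice at each point of codimension $1$. As in \cite{CTS}, we choose a unimodular lattice over a dense open set and at the finitely many remaining points of codimension $1$; these define a reflexive sheaf $\mathcal E$ on $X$. It is locally free outside a closed set of codimension at least $3$, and there the form is nondegenerate, since its determinant is a unit in codimension $1$. Shrinking $U$, and keeping the condition on the codimension, we may assume that $\mathcal E$ is a quadratic bundle.

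We compare two computations of its second Chern class modulo $2$. By purity $H^i(U_{\bar k},\Z/2)=0$ for $0<i\le4$. Hence, for every subgroup $H\subset D$,
\[
H^i(U_{\bar k}/H,\Z/2)=H^i(H,\Z/2)\qquad\text{for $i\le4$.}
\]
Write $H^*(C_B,\Z/2)=\mathbb F_2[\xi,\xi']$, with $\xi,\xi'$ dual to $s,sz$. The restriction to $C_B$ of the Stiefel--Whitney class $w_2(\mathcal E_{\bar k})\in H^2(D,\Z/2)$ is symmetric, so it has the form $\varepsilon\xi\xi'+\varepsilon'(\xi^2+\xi'^2)$. Its image in the cohomology of the field $\bar k(U)^{C_B}$ is $\varepsilon\,(x)(y)$, where $(x,y)$ is the generic $C_B$-torsor. Over this field $-1$ is a square and $q$ is Witt equivalent to $\qf{1,x,y,xy}$, so $w_2(q)=(x)(y)$. This symbol is nonzero by Lemma~\ref{lem:Y}, 1). Thus $\varepsilon=1$, and $w_2(\mathcal E_{\bar k})$ has nonzero restriction to $\qf z$. Over $\bar k$ we have $c_2=w_2^2$ modulo $2$ for quadratic bundles. Indeed, the splitting principle for such bundles \cite{EKV} reduces this to the equality $c_1=w_1^2$ in rank $1$. As $H^*(\qf z,\Z/2)$ is a polynomial ring, $c_2(\mathcal E_{\bar k})$ has nonzero restriction to $\qf z$.

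On the other hand, localization and homotopy invariance in equivariant $K$-theory \cite{Thomason} show that $K_0(X)$ is generated by the bundles attached to $k$-representations of $D$. The irreducible $\bar k$-representations in which $z$ acts by $-1$ have dimension $2$. Their characters generate $k(\zeta_r+\zeta_r^{-1})$, which has even degree over $k$. So the $(-1)$-eigenspace of $z$ in any $k$-representation has dimension divisible by $4$. Over $U_{\bar k}/\qf z$ the total Chern class of $\mathcal E$ is therefore $(1+c_1(\mathcal L))^{4j}$, where $\mathcal L$ is the line bundle of the sign character and $j\in\Z$. Hence $c_2$ vanishes modulo $2$ there, a contradiction.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $G$ be a finite Coxeter group and $k$ a field of characteristic not $2$. If \eqref{eq:star} fails, the $W(k)$-module $\Inv_k(G,W)$ is not free, and not even projective.
\end{thm}

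\begin{proof}
The group $D$ is a retract of $G$, so it suffices to treat $\mathcal N=\Inv_k(D,W)$. The extension $k'=k(\zeta_r+\zeta_r^{-1})$ is cyclic of degree $2^j>1$. Let $k(\sqrt\Delta)$ be its quadratic subfield.

We first find $\lambda\in k'^\times$ such that $\Tr_{k'/k}\qf\lambda\notin I^2(k)$. This form has determinant $\Delta N_{k'/k}(\lambda)$. If $j\ge2$ we take $\lambda=1$. If $j=1$ its signed discriminant is $N_{k'/k}(\lambda\sqrt\Delta)$, so we need a norm which is not a square. If there were none, then $k'=k(\sqrt{-1})$ and all sums of squares in $k$ would be squares, so $k$ would be formally real. This is impossible, since $k'$ would then embed in a real closure of $k$.

By Theorem~\ref{thm:main} there is an invariant $e\in\Inv_{k'}(D,W)$ restricting to $[x][y]$ on $C_B$. The formula
\[
b(T)=\Tr_{F\otimes k'/F}\bigl(\qf\lambda\,e(T_{F\otimes k'})\bigr)
\]
defines an element of $\mathcal N$, with $[\Delta]b=0$ and $\phi(b)=\Tr_{k'/k}\qf\lambda$. The annihilator of $[\Delta]$ in $W(k)$ lies in $I(k)$, because $[\Delta]\notin I^2(k)$. If $\mathcal N$ were projective we would thus have $b\in I(k)\mathcal N$. Proposition~\ref{prop:even} would then give $\phi(b)\in I^2(k)$, a contradiction.
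\end{proof}

\begin{remark}
The second Stiefel--Whitney class of the real reflection representation of $D$ defines an invariant with values in $H^2(\,\cdot\,,\Z/2)$, which restricts to $(x)(y)$ on $C_B$. By Proposition~\ref{prop:even} it does not lift to an invariant with values in $I^2$. So the lifting problem raised in \cite[Remark 2.4]{Blanks} has a negative answer for the dihedral group of order $16$ over $\mathbb Q$.
\end{remark}

\section{Witt invariants in characteristic $2$}\label{sec:char2}

In characteristic $2$ the Witt ring $W(F)$ of bilinear forms injects into that of any separable extension, so finite groups have only constant invariants with values in $W$. The interesting target is the Witt group $W_q(F)$ of quadratic forms, which is a $W(F)$-module but is not part of a homotopy module. For $x\in F$ let $N_x$ be the form $u^2+uv+xv^2$. Its Witt class depends additively on the class of $x$ in $H^1(F,\Z/2)$.

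\begin{lem}\label{lem:Z2}
If $\chr F=2$, every normalized $a\in\Inv_F(\Z/2,W_q)$ is of the form $x\mapsto\lambda N_x$ for a unique $\lambda\in W(F)$.
\end{lem}

\begin{proof}
For a field $K$ and $L=K[y]/(y^2+y+x)$ with $x\in K$, the sequence
\[
W(L)\xrightarrow{\Tr}W(K)\xrightarrow{N_x}W_q(K)\to W_q(L)
\]
is exact \cite[\S34]{EKM}. Take $K=F(x)$ with $x$ an indeterminate, so that $L=F(y)$. Then $a(x)=\beta N_x$ with $\beta\in W(F(x))$. Let $z$ be a second indeterminate and let $\beta'$ be the image of $\beta$ under $x\mapsto x+z^2+z$. Since $a(x+z^2+z)=a(x)$, the difference $\beta-\beta'$ is a transfer from $F(z,y)$.

Let $\pi\in F[x]$ be irreducible, with residue field $\kappa$. The element $\beta'$ is unramified at $\pi$. As $F[y]$ is \'etale over $F[x]$, residues with respect to $\pi$ commute with transfers. Hence $(\partial_\pi\beta)N_x$ vanishes over $\kappa(z)$, and so over $\kappa$. Thus $\partial_\pi\beta$ is a transfer from $F[y]/(\pi)$. By Milnor's exact sequences for $F(y)$ and $F(x)$, see \cite[\S21]{EKM}, there is $\gamma\in W(F(y))$ such that $\Tr\gamma$ has the same residues as $\beta$, and $\lambda=\beta-\Tr\gamma$ lies in $W(F)$. So $a(x)=\lambda N_x$.

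The same formula holds for any element $x_0$ of an extension of $F$: after adjoining $z$, which is injective on $W_q$, we may replace $x_0$ by the transcendental element $x_0+z^2+z$. Finally, if $\lambda$ is anisotropic over $F$, then $\lambda N_x$ is anisotropic over $F(x)$, because the nonzero values of $N_x$ on $F[x]^2$ have square leading coefficients. This gives the uniqueness.
\end{proof}

We treat two cases together. In the first, $p=2$ and $(A,A')=(W,W_q)$. In the second, $p$ is any prime and $(A,A')=(H^{n,n},H^{n+1,n})$, where $H^{i,n}(F)=H^i(F,\Z/p(n))$ are Kato's groups in characteristic $p$. In both cases the groups are killed by $p$, there is a product $A(F)\times H^1(F,\Z/p)\to A'(F)$, and the following hold:
\begin{enumerate}
\item[(a)] $A$ is injective on separable extensions, and $A'$ is injective on finite separable extensions of degree prime to $p$;
\item[(b)] the normalized invariants of $\Z/p$ over $F$ with values in $A'$ are the maps $x\mapsto\lambda x$, with $\lambda\in A(F)$ unique.
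\end{enumerate}
In the first case these follow from Springer's theorem and Lemma~\ref{lem:Z2}. For the second see \cite{Totaro}. That paper treats symmetric groups over all fields and finite groups over perfect fields, and asks in \S3 what happens for finite groups over imperfect fields.

\begin{thm}\label{thm:char2}
Let $G$ be a finite group and $k$ a field of characteristic $p$. The map sending $\chi\otimes\lambda$ to the invariant $T\mapsto\lambda\,\chi(T)$ induces an isomorphism
\[
A'(k)\oplus\bigl(\Hom(G,\Z/p)\otimes A(k)\bigr)\simeq\Inv_k(G,A').
\]
In particular, the normalized invariants of a finite Coxeter group with values in $W_q$ form a free $W(k)$-module, whose rank is the number of classes of reflections.
\end{thm}

\begin{proof}
Let $a$ be a normalized invariant. Recall that in characteristic $p$ a surjection of finite $p$-groups induces a surjection on $H^1(F,\,\cdot\,)$.

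We first show, by induction on the order, that $a$ is in the image if $G$ is a $p$-group. Let $Z\simeq\Z/p$ be a central subgroup. The group $H^1(F,Z)$ acts on $H^1(F,G)$, with quotient $H^1(F,G/Z)$. By (b),
\[
a(T+x)=a(T)+\lambda(T)\,x\qquad\text{for $x\in H^1(F,Z)$,}
\]
where $\lambda$ is an invariant of $G$ with values in $A$. By (a) it is a constant $\lambda\in A(k)$. If $\lambda=0$, then $a$ comes from $G/Z$ and we are done. If $G$ is elementary abelian, we reduce to this case by subtracting $\lambda\chi$, where $\chi\colon G\to Z$ is a projection. In the other cases we choose $Z$ so that $\lambda=0$.

If $G$ is abelian but not elementary, take $Z$ inside a cyclic subgroup $C$ of order $p^2$. The invariant $a(T+T')-a(T)-a(T')$ of $C\times C$ comes from $C/Z\times C/Z$ and vanishes when $T$ or $T'$ is trivial. By the elementary abelian case it is zero. Hence $a(pT)=p\,a(T)=0$. As $pT$ runs over all the classes coming from $Z$, we get $\lambda=0$.

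If $G$ is not abelian, choose a noncentral element $g$ of the second center such that $g^p$ is central. Then $g$ is conjugate to $gz$ for some central $z$ of order $p$, and we take $Z=\qf z$. Let $T$ be a $\qf g$-torsor and $x$ its image under $g\mapsto z$. The $G$-torsors $T$ and $T+x$ are isomorphic, so $\lambda x=0$. Every $x$ occurs in this way, hence $\lambda=0$.

Now let $G$ be arbitrary, with Sylow $p$-subgroup $P$. The restriction of $a$ to $P$ comes from an element $f$ of $\Hom(P,\Z/p)\otimes A(k)=\Hom(P,A(k))$. For $g\in P$, $g\ne1$, the restriction of $a$ to $\qf g$ is $T\mapsto f(g)\chi_g(T)$, where $\chi_g\colon\qf g\to\Z/p$ maps $g$ to $1$. By (b) this determines $f(g)$, which proves the injectivity in the theorem. It also shows that $f$ has the same value on elements of $P$ which are conjugate in $G$. By the focal subgroup theorem $f$ extends to a homomorphism on $G$. Subtracting the corresponding invariant, we may assume that $a$ vanishes on $P$. Every $G$-torsor comes from $P$ over a separable extension of degree prime to $p$, so $a=0$ by (a).
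\end{proof}

\section{Triality and \'etale algebras}\label{sec:triality}

Let $G=W(D_4)$. Its torsors are the oriented quadratic extensions $S/S_0$ of quartic \'etale algebras \cite[\S3]{KT}.

\subsection{Invariants}
There is one class of involutions in each of the degrees $0$, $1$, $3$, $4$. In degree $2$ there are three, represented by the pairs of outer vertices of the Dynkin diagram. For $\chr k\ne2$ we get a basis
\[
1,\quad e_1,\quad e_{2,1},\ e_{2,2},\ e_{2,3},\quad e_3,\quad e_4.
\]
By Corollary~\ref{cor:odd}, triality permutes the $e_{2,i}$ and fixes the other elements. Put $e_2=\sum_ie_{2,i}$ and
\begin{gather*}
q=4+e_1,\qquad\ell_i=3+e_1+e_{2,i},\\
\qf d=1+e_1+e_2+e_3+e_4,\qquad\text{so that}\quad\qf d\,q=4+3e_1+2e_2+e_3.
\end{gather*}
On a maximal cube, $q$, $\ell_1$ and $\qf d$ take the values $\qf{x,y,z,t}$, $\qf{1,xy,zt}$ and $\qf{xyzt}$ listed in \cite[\S8]{KT}. The change of basis is triangular, and we recover \cite[Theorem 8.5]{KT}. By Theorem~\ref{thm:main}, triality acts in the same way on the invariants with values in any homotopy module. In characteristic $2$, Theorem~\ref{thm:char2} shows that the normalized invariants with values in $W_q$ are the multiples of the norm form of the discriminant of $S_0$, and triality acts trivially.

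\subsection{Fixed points}
Here $F$ is an arbitrary field. As in \cite[\S\S4--5]{KT}, we let $G$ act by signed permutations on the basis $1,i,j,k$ of the real quaternions. Let $\rho$ be left multiplication by $\omega=-\frac12(1+i+j+k)$. Triality is induced by conjugation by any element of the coset $G\rho$. This coset contains an element $\mu$ of order $3$ fixing a plane. The centralizers of $\mu$ and $\rho$ in $G$ are $\Fix(\mu)\simeq\Sym_2\times\Sym_3$ and the binary tetrahedral group $\Fix(\rho)\simeq\tilde\Alt_4$.

By \cite[Theorem 6.3]{KT}, whose proof uses the table of subgroups of $G$, every class fixed by triality comes from one of these two groups. A Sylow argument gives an exact classification. Let $H^1(F,\Fix(\rho))'$ be the set of classes of homomorphisms whose image has order divisible by $4$.

\begin{thm}
The natural map
\[
H^1(F,\Fix(\mu))\sqcup H^1(F,\Fix(\rho))'\to H^1(F,G)
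\]
is a bijection onto the set of classes fixed by triality.
\end{thm}

\begin{proof}
Let $\rho'$ be right multiplication by $\omega$. The element $\rho\rho'^{-1}$ permutes $i,j,k$ cyclically, so it lies in $G$. Hence $Q=\qf{\rho,\rho'}$ is a Sylow $3$-subgroup of the group $\tilde G=G\rtimes\qf\rho$ of order $576$, and
\[
Q\cap G\rho=\{\rho,\ \rho',\ \rho^2\rho'^2\}.
\]
The first two elements are conjugate under the transposition of $i$ and $j$, and have no fixed vector. So $\mu$ is conjugate to the third. The centralizer $C$ of $Q$ in $G$ is the centralizer of an element of order $3$ in $\tilde\Alt_4$, and is cyclic of order $6$. The subgroups of $\Fix(\rho)$ which are conjugate into $C$ are those of order not divisible by $4$.

Let $\varphi\colon\Gal(F_s/F)\to G$ be a cocycle, and let $Z$ be the centralizer of its image in $\tilde G$. The class $[\varphi]$ is fixed if and only if $Z$ meets $G\rho$. Assume that it is. For $u=\mu$ or $\rho$ and $g\in G$, the cocycle $g\varphi g^{-1}$ has values in $\Fix(u)$ if and only if $g^{-1}ug\in Z$. Therefore the preimages of $[\varphi]$ in $H^1(F,\Fix(u))$ correspond to the orbits of $Z\cap G$ on the conjugates of $u$ lying in $Z$. These are also the orbits of $Z$, since $Z$ is generated by $Z\cap G$ and any one of these conjugates.

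Each orbit meets a given Sylow $3$-subgroup $Q'$ of $Z$. After conjugating $\varphi$ we may assume $Q'\subset Q$. If $\card{Q'}=3$, then $Q'\cap G\rho$ is a single element, so $[\varphi]$ has exactly one preimage in $H^1(F,\Fix(\mu))\sqcup H^1(F,\Fix(\rho))$. As the image of $\varphi$ is not conjugate into $C$, this preimage lies in the source of our map. If $Q'=Q$, the image of $\varphi$ lies in $C$, so there is no preimage in $H^1(F,\Fix(\rho))'$. There is exactly one in $H^1(F,\Fix(\mu))$, because $Q$ contains exactly one conjugate of $\mu$.
\end{proof}

\end{document}
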